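\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[The inverse Horn problem]{The inverse Horn problem:\\
unique factorisation of convolutions of orbital measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the law of the eigenvalues of a sum of independently
rotated traceless Hermitian matrices determines the number of non-zero
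summands and the spectrum of each. The same holds for convolutions of
orbital measures on any irreducible symmetric space of non-compact
type, and on its tangent space. For two summands, the Horn polytope
alone determines the spectra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a connected, non-compact, simple real Lie group with finite
centre, $K$ a maximal compact subgroup, and $\fg=\fk\oplus\fp$ the
Cartan decomposition. Fix a closed Weyl chamber $\fa_+$ in a maximal
abelian subspace $\fa\subset\fp$. For $a\in\fa_+$, let $\mu_a$ be the
$K$-invariant probability measure on the orbit $K\cdot a\subset\fp$,
and let $\nu_a$ be the $K$-bi-invariant probability measure on
$Ke^aK\subset G$. Our main result says that each of these two families
generates a free commutative monoid under convolution.

\begin{theorem}\label{main}
Let $a_1,\dots,a_n$ and $b_1,\dots,b_m$ be non-zero elements of
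$\fa_+$. Suppose that one of the two equalities
\[ \mu_{a_1}*\cdots*\mu_{a_n}=\mu_{b_1}*\cdots*\mu_{b_m},\qquad
\nu_{a_1}*\cdots*\nu_{a_n}=\nu_{b_1}*\cdots*\nu_{b_m} \]
holds. Then $n=m$, and the lists $a_1,\dots,a_n$ and $b_1,\dots,b_m$
agree up to order.
\end{theorem}

The elements are not assumed to be regular. An invariant measure is
determined by its image in $\fa_+$, so for $G=SL_N$ we get:

\begin{corollary}
Let $A_1,\dots,A_n$ be non-zero traceless self-adjoint $N\times N$
matrices over the reals, the complex numbers or the quaternions. Let
$U_1,\dots,U_n$ be independent and Haar distributed in $SO(N)$,
$SU(N)$ or $Sp(N)$ respectively. Each of the following determines $n$
and, up to order, the spectra of $A_1,\dots,A_n$:
\begin{enumerate}
\item the joint law of the eigenvalues of
$U_1A_1U_1^*+\cdots+U_nA_nU_n^*$;
\item the joint law of the singular values of
$U_1e^{A_1}U_2e^{A_2}\cdots U_ne^{A_n}$.
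\end{enumerate}
\end{corollary}

For two summands it is enough to know the support of the law, that is,
the Horn polytope
\[ \Delta(a,b)=\fa_+\cap(K\cdot a+K\cdot b). \]

\begin{theorem}\label{support}
For $a,b\in\fa_+$, the set $\Delta(a,b)$ determines the unordered pair
$\{a,b\}$. So does the subset $Ke^aKe^bK$ of $G$.
\end{theorem}

Horn's problem asks for $\Delta(a,b)$ when $a$ and $b$ are given; see
\cite{F} for its solution by Klyachko and by Knutson and Tao. Its
probabilistic form asks for the convolution itself, and is studied in
\cite{DRW}, \cite{Z}, \cite{CMZ} and the papers surveyed in \cite{GS}.
The theorems above answer the converse questions.

The closest earlier work that we know concerns representations. Rajan
\cite{R} proved that irreducible characters of a complex simple Lie
algebra are multiplicatively independent. By Harish-Chandra's formula
for the Fourier transform of an orbit, this gives Theorem \ref{main}
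when $G$ is complex and all the $a_r,b_s$ are regular and integral.
Venkatesh and Viswanath \cite{VV} gave another proof, which extends to
symmetrizable Kac--Moody algebras. They take the logarithm of the Weyl
numerator and isolate its smallest monomial of full support. We use
their device, which also applies to regular non-integral orbits of
complex groups.

Two difficulties remain in general. For most real groups, already for
real symmetric matrices, the transform of an orbit is not a finite sum
of exponentials. We replace it by its leading term under stationary
phase, which is such a sum. The second difficulty is that singular
orbits contribute to the monomial which one wants to isolate (Example
\ref{clash}). Here we use the fact that the coefficients of the leading
term depend on the direction in which one goes to infinity. This
dependence records on which walls the element lies. It allows us to
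recover the elements over larger and larger parts of the Dynkin
diagram, provided that certain cumulants are linearly independent. We
prove this independence using the fact that the diagram is a tree.

In Section \ref{prelim} we reduce Theorem \ref{main} to an algebraic
statement. Sections \ref{rankone} and \ref{regular} treat rank one and
regular orbits, and contain two lemmas needed later. The general case
is proved in Section \ref{general}. In Section \ref{supports} we prove
Theorem \ref{support}, and show by the same argument that two
irreducible representations can be recovered from the set of
constituents of their tensor product, without the multiplicities.

\section{Preliminaries}\label{prelim}

Our reference for symmetric spaces and spherical functions is \cite{H}.
We write $\ii=\sqrt{-1}$.

\begin{enumerate}
\item The Killing form $\ip{\cdot}{\cdot}$ is positive definite on
$\fp$, and we use it to identify $\fa$ with its dual. Let
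$\Sigma\subset\fa$ be the restricted root system, $\Sigma^+$ the
positive roots, $m_\alpha\geq1$ the multiplicities and $W$ the Weyl
group. Put $\rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha$. The
system $\Sigma$ is irreducible, but need not be reduced.

\item Let $\alpha_j$, $j\in I$, be the simple roots, and $s_j$ the
simple reflections. We regard $I$ as a graph, in which $j\ne k$ are
adjacent if $\ip{\alpha_j}{\alpha_k}\neq0$. This graph is a tree. For
$J\subset I$, let $\Sigma_J$ be the set of roots in the span of the
$\alpha_j$, $j\in J$, let $W_J$ be its Weyl group, and let $w_J$ be the
longest element of $W_J$. A set $B\subset I$ is {\em independent} if no
two of its nodes are adjacent. In that case we put
$s_B=\prod_{j\in B}s_j$.

\item For $a\in\fa$ let
$a(j)=2\ip{\alpha_j}{a}/\ip{\alpha_j}{\alpha_j}$, so that
$s_ja=a-a(j)\alpha_j$. For $a\in\fa_+$ put
\[ S(a)=\{j\in I\mid a(j)>0\}. \]
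The roots orthogonal to $a$ are those of $\Sigma_{I\setminus S(a)}$.
The {\em support} of $\beta=\sum c_j\alpha_j$ is $\{j\mid c_j\ne0\}$.
If $x\in Wa$, then $a-x$ is a non-negative combination of simple roots,
and its support lies in $J$ if and only if $x\in W_Ja$.

\item For $H\in\fa$ we write $\Phi_a(H)$ for either of the transforms
\[ \int_{K\cdot a}e^{\ii\ip{H}{X}}\,dX,\qquad
\int_{Ke^ao}e^{\ip{\ii H+\rho}{A(y)}}\,dy. \]
Both integrals are taken against the invariant probability measure.
Here $o$ is the base point of $G/K$, and $A(ue^Yo)=Y$ for $Y\in\fa$ and
$u$ in the unipotent subgroup attached to $\Sigma^+$. The first
integral is the Fourier transform of $\mu_a$. The second is the value
at $e^a$ of the spherical function with parameter $H$, hence the
integral of that function against $\nu_a$ \cite[Chapter IV]{H}. Both
transforms turn convolution into multiplication. So the hypothesis of
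Theorem \ref{main} gives
\begin{equation}\label{product}
\Phi_{a_1}\cdots\Phi_{a_n}=\Phi_{b_1}\cdots\Phi_{b_m}.
\end{equation}

\item Let $\mathcal O$ be the ring of complex valued real analytic
functions of $H$ in the open chamber. It is an integral domain. We use
the coordinates $h_j=\ip{\alpha_j}{H}>0$. For $a\in\fa_+$ and $x\in Wa$
define
\[ N(x)=\sum_{\substack{\alpha\in\Sigma^+\\ \ip{\alpha}{x}<0}}m_\alpha,
\qquad
\pi_x=\prod_{\substack{\alpha\in\Sigma^+\\ \ip{\alpha}{x}=0}}
\ip{\alpha}{H}^{m_\alpha/2}, \]
\[ R(a,x)=\ii^{N(x)}\,\frac{\pi_x}{\pi_a}\in\mathcal O. \]

\item Introduce symbols $z^\beta$, for $\beta$ a non-negative real
combination of simple roots, with $z^\beta z^\gamma=z^{\beta+\gamma}$.
Put
\[ E_a=\sum_{x\in Wa}R(a,x)\,z^{a-x}. \]
This sum has constant term $1$. Finitely many exponents $\beta$
generate a monoid with only finitely many elements in each bounded
set. Hence $\log E_a$ is a well defined formal series with coefficients
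in $\mathcal O$, and $\log$ takes products to sums.
\end{enumerate}

We shall deduce Theorem \ref{main} from the following statement.

\begin{theorem}\label{algebraic}
Let $f$ be a finitely supported integer valued function on
$\fa_+\setminus\{0\}$. If
\begin{equation}\label{relation}
\sum_a f(a)\log E_a=0,
\end{equation}
then $f=0$.
\end{theorem}

\subsection{Stationary phase}
The next proposition is contained in the work of Duistermaat, Kolk and
Varadarajan \cite{DKV}. We recall the computation, because we need the
exact ratios of the coefficients.

\begin{proposition}\label{phase}
Let $0\ne a\in\fa_+$, let $d(a)=\dim K\cdot a$, and let $H$ lie in the
open chamber. For either transform there is a constant $c(a,H)\neq0$
such that, as $t\to+\infty$,
\[ t^{d(a)/2}\,\Phi_a(tH)=c(a,H)\sum_{x\in Wa}R(a,x)(H)\,
e^{\ii t\ip{x}{H}}+O(1/t). \]
\end{proposition}

\begin{proof}
A point $X\in K\cdot a$ is critical for $\ip{H}{\cdot}$ exactly when
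$[H,X]=0$. As $H$ is regular, the critical points are the elements $x$
of $Wa$. The tangent space at $x$ is the orthogonal sum of the root
subspaces $\fp_\alpha$, of dimension $m_\alpha$, over the
$\alpha\in\Sigma^+$ with $\ip{\alpha}{x}\neq0$. On $\fp_\alpha$ the
Hessian is the scalar $-\ip{\alpha}{H}/\ip{\alpha}{x}$. Its signature
is therefore $2N(x)-d(a)$. By stationary phase, the coefficient of
$e^{\ii t\ip{x}{H}}$ is a non-zero constant, independent of $x$, times
\begin{equation}\label{amplitude}
\ii^{N(x)}\prod_{\alpha\in\Sigma^+,\ \ip{\alpha}{x}\ne0}
\left|\frac{\ip{\alpha}{x}}{\ip{\alpha}{H}}\right|^{m_\alpha/2}.
\end{equation}
The product of the numerators is the same for all $x\in Wa$. The
product of the denominators is $\pi_0/\pi_x$. This proves the claim for
the first transform.

For the second, the critical points of $\ip{H}{A(\cdot)}$ on $Ke^ao$
are the points $e^xo$ with $x\in Wa$, and the tangent space decomposes
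as before \cite[\S\S5, 6]{DKV}. On the summand indexed by $\alpha$, the
Hessian of $\ip{H}{A(\cdot)}$ in $G/K$ is $-\ip{\alpha}{H}$, and the
second fundamental form of the orbit adds
$-\ip{\alpha}{H}\coth\ip{\alpha}{x}$. The Hessian on the orbit is thus
\[ -\ip{\alpha}{H}\,e^{\ip{\alpha}{x}}/\sinh\ip{\alpha}{x}. \]
The signature is unchanged. The factors $e^{\ip{\alpha}{x}}$ contribute
$e^{-\ip{\rho}{x}}$ to the coefficient, and this cancels the amplitude
$e^{\ip{\rho}{x}}$. We obtain \eqref{amplitude} with
$\sinh\ip{\alpha}{x}$ in the numerators, whose product is again
independent of $x$.
\end{proof}

\begin{proof}[Proof that Theorem \ref{algebraic} implies Theorem
\ref{main}]
Fix $H$ in the open chamber, and let $P_a(t)$ be the trigonometric
polynomial in Proposition \ref{phase}. Its largest frequency
$\ip{a}{H}$ comes from $x=a$ alone. Hence $P=\prod_rP_{a_r}$ and
$P'=\prod_sP_{b_s}$ are non-zero. Put $D=\sum d(a_r)$ and
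$D'=\sum d(b_s)$, and assume by symmetry that $D\le D'$. By
\eqref{product},
\[ P(t)-t^{(D-D')/2}P'(t)\longrightarrow0\qquad(t\to+\infty). \]
A non-zero trigonometric polynomial does not tend to zero. It follows
first that $D=D'$, and then that $P=P'$.

Divide both sides by the term of largest frequency. We find that
$\prod_rE_{a_r}$ and $\prod_sE_{b_s}$ become equal when the coefficients
are evaluated at $H$ and $z^\beta$ is replaced by
$e^{-\ii t\ip{\beta}{H}}$. For $H$ outside finitely many hyperplanes,
distinct exponents $\beta$ give distinct frequencies. So the
coefficients of each $z^\beta$ agree at such $H$, and by continuity
everywhere. Thus $\prod_rE_{a_r}=\prod_sE_{b_s}$. Taking logarithms
gives \eqref{relation}, with
$f(a)=\#\{r\mid a_r=a\}-\#\{s\mid b_s=a\}$.
\end{proof}

\section{Rank one}\label{rankone}

For $j\in I$ let $\varepsilon_j=\ii^{m_{\alpha_j}+m_{2\alpha_j}}$, where
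$m_{2\alpha_j}=0$ if $2\alpha_j$ is not a root. For $B\subset I$ let
$\varepsilon_B=\prod_{j\in B}\varepsilon_j$.

\begin{proposition}
Theorem \ref{algebraic} holds if $I=\{j\}$.
\end{proposition}

\begin{proof}
Here $E_a=1+\varepsilon_jz^{a(j)\alpha_j}$. If $f\ne0$, take the
smallest $a$ with $f(a)\neq0$. The coefficient of $z^{a(j)\alpha_j}$ in
\eqref{relation} is then $\varepsilon_jf(a)\ne0$.
\end{proof}

\begin{remark}
The analogue of Theorem \ref{main} for spaces of compact type is false,
even in rank one and up to translation by the centre. Let
$\gamma_\theta$ be the invariant probability measure on the conjugacy
class in $SU(2)$ with eigenvalues $e^{\pm\ii\theta}$. It acts on the
irreducible representation of dimension $k$ by the scalar
$\sin k\theta/(k\sin\theta)$. For $\gamma_{\pi/2}*\gamma_{\pi/3}$ the
scalar vanishes unless $k$ is prime to $6$, and for such $k$ we have
$2\sin(k\pi/6)=\sin(k\pi/2)$. Therefore
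\[ \gamma_{\pi/2}*\gamma_{\pi/3}*\gamma_{\pi/6}
=\gamma_{\pi/2}*\gamma_{\pi/3}*\gamma_{\pi/2}. \]
\end{remark}

\subsection{A product formula for cumulants}
In higher rank the coefficient $\varepsilon_j$ is replaced by a
cumulant. Let $T$ be a non-empty finite set, and $r$ an
$\mathcal O$-valued function on its subsets with $r(\emptyset)=1$.
Define
\begin{equation}\label{cumulant}
\kappa_T(r)=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!
\prod_{B\in\mathcal P}r(B),
\end{equation}
where $\mathcal P$ runs over the partitions of $T$ into non-empty sets.
Take commuting variables $y_j$ with $y_j^2=0$, and put
$y^B=\prod_{j\in B}y_j$. Then $\kappa_T(r)$ is the coefficient of $y^T$
in $\log\sum_Br(B)y^B$. The following factorisation at a cut vertex is
familiar from Mayer's expansion in statistical mechanics.

\begin{lemma}\label{cut}
Suppose that $T=T_1\cup T_2$ with $T_1\cap T_2=\{v\}$, and that
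$r(B)=r_1(B\cap T_1)\,r_2(B\cap T_2)$ with
$r_1(\emptyset)=r_2(\emptyset)=1$. Then
\[ \kappa_T(r)=\kappa_{T_1}(r_1)\,\kappa_{T_2}(r_2). \]
\end{lemma}

\begin{proof}
For $k=1,2$ write $\sum_{B\subset T_k}r_k(B)y^B=P_k+y_vQ_k$, where
$P_k$ and $Q_k$ do not involve $y_v$. The logarithm of this is
$\log P_k+y_vQ_k/P_k$. So $\kappa_{T_k}(r_k)$ is the coefficient of
$y^{T_k\setminus\{v\}}$ in $Q_k/P_k$. The corresponding sum for $r$ is
$P_1P_2+y_vQ_1Q_2$, so $\kappa_T(r)$ is the coefficient of
$y^{T\setminus\{v\}}$ in $(Q_1/P_1)(Q_2/P_2)$. The two factors have no
variable in common.
\end{proof}

For example, suppose that $T\subset I$ is connected, and let $r$ be the
indicator function of the independent sets. A single edge has cumulant
$-1$. Since $T$ is a tree, removing one leaf at a time gives
\begin{equation}\label{treesign}
\kappa_T(r)=(-1)^{|T|-1}.
\end{equation}

\section{Regular orbits}\label{regular}

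The argument of this section is that of \cite{VV}, with real exponents
and with the coefficients $R(a,x)$ in place of signs. We state its main
step in a form that applies to singular elements as well.

\begin{lemma}\label{lowest}
Let $a\in\fa_+$, let $\emptyset\neq T\subset S(a)$, and put
$\beta=\sum_{j\in T}a(j)\alpha_j$. If $\sum c_j\alpha_j$ is an exponent
of $\log E_a$ with support $T$, then $c_j\geq a(j)$ for all $j\in T$.
The coefficient of $z^\beta$ in $\log E_a$ is
$\varepsilon_T\kappa_T(r)$, where
\[ r(B)=\begin{cases}\pi_{s_Ba}/\pi_a&\text{if $B$ is independent},\\
0&\text{otherwise}.\end{cases} \]
\end{lemma}

\begin{proof}
Only the terms of $E_a$ with $x\in W_Ta$ are involved. Let $x=wa$, where
$w=s_{j_1}\cdots s_{j_p}$ is a reduced word in $W_T$, and let $B$ be the
set of its letters. Put $x_k=s_{j_{k+1}}\cdots s_{j_p}a$. Then
\[ a-x=\sum_{k=1}^p x_k(j_k)\,\alpha_{j_k}, \]
and each $x_k(j_k)$ is non-negative because the word is reduced.
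Suppose that $k$ is the position of the rightmost occurrence of a
letter $j$. Then $a-x_k$ is a non-negative combination of the simple
roots other than $\alpha_j$, so $x_k(j)\geq a(j)>0$. Thus $a-x$ has
support $B$, and its $\alpha_j$-coefficient is at least $a(j)$ for each
$j\in B$. The same applies to $a-x_k$. Hence $x_k(j)>a(j)$ if a
neighbour of $j$ occurs to the right of position $k$.

It follows that $a-x=\sum_{j\in B}a(j)\alpha_j$ if and only if $B$ is
independent, and then $w=s_B$. In that case the positive roots which
are negative on $x$ are the multiples of the $\alpha_j$, $j\in B$. So
$R(a,s_Ba)=\varepsilon_B\,\pi_{s_Ba}/\pi_a$.

An exponent of $\log E_a$ is a sum of exponents of $E_a$, which gives
the first assertion. Such a sum equals $\beta$ exactly when its terms
are the $a-s_Ba$, for $B$ in a partition of $T$ into independent sets.
The second assertion now follows from \eqref{cumulant}.
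\end{proof}

\begin{proposition}
Theorem \ref{algebraic} holds if $f$ is supported on regular elements.
\end{proposition}

\begin{proof}
For regular $a$ all the $\pi_x$ equal $1$. If $f\ne0$, choose $a$ in its
support with $\sum_ja(j)$ minimal, and apply Lemma \ref{lowest} with
$T=I$. No other element of the support contributes to the exponent
$\sum_ja(j)\alpha_j$. By \eqref{treesign}, the coefficient of this
exponent in \eqref{relation} is $\pm\varepsilon_If(a)\neq0$.
\end{proof}

\begin{example}\label{clash}
Let $G=SL_3(\C)$, and let $a(1)=1$, $a(2)=0$. Then
\[ E_a=1-\frac{h_1+h_2}{h_2}\,z^{\alpha_1}
+\frac{h_1}{h_2}\,z^{\alpha_1+\alpha_2}. \]
The last exponent has full support. It is the exponent used above to
detect the regular element $b$ with $b(1)=b(2)=1$. So minimality of the
exponent does not separate $a$ from $b$. They are distinguished by the
dependence of the coefficients on $H$. The coefficient of
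$z^{\alpha_1}$ already shows that $a(2)=0$.
\end{example}

\section{The general case}\label{general}

Let $a\in\fa_+$ and $T\subset S(a)$. Denote by $Z_a(T)$ the union of
those connected components of $I\setminus S(a)$ which are adjacent to a
node of $T$.

A {\em pattern} is a triple $(T,Z,u)$, where $T$ and $Z$ are disjoint
subsets of $I$, the set $T$ is non-empty, $T\cup Z$ is connected, and
$u$ is a function $T\to\R_{>0}$. We say that $a$ {\em has the pattern}
$(T,Z,u)$ if $a(j)=u(j)$ for all $j\in T$, and $Z_a(T)=Z$. An element
has in general several patterns. For $f$ as in Theorem \ref{algebraic},
let
\[ f(T,Z,u)=\sum_{a\text{ has the pattern }(T,Z,u)}f(a). \]
We shall prove that \eqref{relation} implies
\begin{equation}\label{goal}
f(T,Z,u)=0\quad\text{for every pattern }(T,Z,u).
\end{equation}
This suffices. Indeed, let $a\ne0$, and take $T=S(a)$, $Z=I\setminus T$
and $u(j)=a(j)$. Since $I$ is connected, this is a pattern, and $a$ is
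the one and only element which has it.

For a series $F$, let $[F]_T$ be the sum of its terms whose exponents
have support exactly $T$.

\begin{lemma}\label{local}
Let $a\in\fa_+$ and $\emptyset\ne T\subset I$. Put $T'=T\cap S(a)$,
$Z'=Z_a(T')$ and $J=T'\cup Z'$. Then $[\log E_a]_T=0$ unless $J$ is
connected and contains $T$. If $J$ is connected and contains $T$, then
$[\log E_a]_T$ depends only on $T$, $T'$, $Z'$ and the numbers $a(j)$,
$j\in T'$.
\end{lemma}

\begin{proof}
Let $E_a^T$ be the sum of the terms of $E_a$ with $x\in W_Ta$. Then
$[\log E_a]_T=[\log E^T_a]_T$.

Put $L=T\cup(I\setminus S(a))$, and let $L_1,\dots,L_p$ be its connected
components. A node outside $J$ which is adjacent to $J$ lies in
$S(a)\setminus T$, by the definition of $Z'$. Also every component of
$J$ meets $T'$. Hence $J$ is the union of those $L_k$ which meet $T'$.
On the other components all the $a(j)$ vanish.

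Let $x=wa$ with $w\in W_T$, and write $w=w_1\cdots w_p$ with
$w_k\in W_{T\cap L_k}$. Suppose that $\alpha$ is a positive root outside
$\Sigma_L$. Then so is $w^{-1}\alpha$, and its support meets
$I\setminus L\subset S(a)$. Thus $\ip{\alpha}{x}>0$, and $\alpha$
contributes to none of $N(x)$, $\pi_x$, $\pi_a$. For
$\alpha\in\Sigma_{L_k}$ we have $\ip{\alpha}{x}=\ip{\alpha}{w_ka}$.
Moreover $a-x=\sum_k(a-w_ka)$. Consequently
\[ E_a^T=\prod_{k=1}^pF_k, \]
where $F_k$ is a sum over $W_{T\cap L_k}a$, formed in the same way as
$E_a$ but using only the roots of $\Sigma_{L_k}$. The factor $F_k$ is
determined by $L_k$, $T\cap L_k$ and the $a(j)$ with $j\in L_k$. Its
exponents are supported in $T\cap L_k$, and it equals $1$ if $L_k$ does
not meet $T'$.

So $[\log E_a]_T$ vanishes unless $T$ lies in a single component $L_k$
meeting $T'$. In that case $J=L_k$ and $[\log E_a]_T=[\log F_k]_T$.
Since $a(j)=0$ for $j\in Z'$, both assertions follow.
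\end{proof}

For disjoint $T,Z\subset I$ with $T\ne\emptyset$, put
$C(T,Z)=\kappa_T(r_Z)\in\mathcal O$, where for $B\subset T$
\[ r_Z(B)=\begin{cases}\displaystyle
\prod_{\alpha\in\Sigma_Z^+}
\left(\frac{\ip{s_B\alpha}{H}}{\ip{\alpha}{H}}\right)^{m_\alpha/2}
&\text{if $B$ is independent},\\
0&\text{otherwise}.\end{cases} \]
Suppose that $a$ has the pattern $(T,Z,u)$, and that $B\subset T$ is
independent. The positive roots orthogonal to $s_Ba$ are the
$s_B\alpha$ with $\alpha\in\Sigma^+_{I\setminus S(a)}$, and $s_B$ fixes
those $\alpha$ which are not in $\Sigma_Z$. Hence
$\pi_{s_Ba}/\pi_a=r_Z(B)$. By Lemma \ref{lowest}, the coefficient of the
exponent $\sum_{j\in T}u(j)\alpha_j$ in $\log E_a$ is
$\varepsilon_TC(T,Z)$.

We now prove \eqref{goal} by induction on $|T|$. Fix $T$ and apply
$[\,\cdot\,]_T$ to \eqref{relation}. By Lemma \ref{local}, an element
$a$ contributes only if it has a pattern $(T',Z',u')$ with
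\[ T'\subset T\subset T'\cup Z'. \]
These inclusions force $T'=T\cap S(a)$, so $a$ has at most one such
pattern. By the same lemma, $[\log E_a]_T$ is a series $F(T',Z',u')$
which depends only on that pattern. Therefore
\[ \sum f(T',Z',u')\,F(T',Z',u')=0. \]
The terms with $T'\ne T$ vanish by the induction hypothesis; there are
none if $|T|=1$. We are left with
\begin{equation}\label{reduced}
\sum_{Z,u}f(T,Z,u)\,F(T,Z,u)=0.
\end{equation}
Suppose that some $f(T,Z,u)$ is non-zero, and among these choose one for
which $\sum_{j\in T}u(j)$ is minimal. Take the coefficient of the
exponent $\sum_{j\in T}u(j)\alpha_j$ in \eqref{reduced}. By Lemma
\ref{lowest}, only patterns with this same $u$ contribute, and we obtain
\[ \sum_Zf(T,Z,u)\,C(T,Z)=0. \]
This contradicts the next lemma. Its proof will thus complete the
proofs of Theorems \ref{algebraic} and \ref{main}.

\begin{lemma}\label{independent}
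Fix a non-empty set $T\subset I$. As $Z$ runs over the subsets of
$I\setminus T$ for which $T\cup Z$ is connected, the functions $C(T,Z)$
are linearly independent over $\C$.
\end{lemma}

\begin{proof}
Let $\partial_Z=\prod_{k\in Z}\partial/\partial h_k$, with
$\partial_\emptyset$ the identity. It is enough to show that
\begin{equation}\label{nonzero}
\partial_ZC(T,Z)\neq0.
\end{equation}
Indeed, $C(T,Z')$ involves only the $h_k$ with $k\in T\cup Z'$, so
$\partial_ZC(T,Z')=0$ unless $Z\subset Z'$. Given a non-trivial linear
relation, we get a contradiction on applying $\partial_Z$ for a maximal
$Z$ occurring in it.

We first factorise $C(T,Z)$. For a connected component $Y$ of $Z$, let
$T_Y$ be the set of nodes of $T$ adjacent to $Y$. It is non-empty. For
$j\in T_Y$ and $\alpha\in\Sigma_Y^+$, put $c_{j\alpha}=-\alpha(j)$, so
that $s_j\alpha=\alpha+c_{j\alpha}\alpha_j$. This number is
non-negative. It is positive exactly when the support of $\alpha$
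contains a neighbour of $j$. For $B\subset T_Y$ define
\[ g_Y(B)=\prod_{\alpha\in\Sigma_Y^+}
\left(1+\frac{\sum_{j\in B}c_{j\alpha}h_j}{\ip{\alpha}{H}}
\right)^{m_\alpha/2}. \]
For an edge $e=\{j,k\}\subset T$, let $g_e(B)=0$ if $B=e$, and
$g_e(B)=1$ for the proper subsets $B$ of $e$. Then for all $B\subset T$,
\[ r_Z(B)=\prod_eg_e(B\cap e)\prod_Yg_Y(B\cap T_Y). \]

Call the sets $e$ and $T_Y$ {\em blocks}. In the tree $T\cup Z$,
contract each $Y$ to a point and insert a midpoint in each edge $e$.
The result is a tree, and it is the incidence graph between the nodes of
$T$ and the blocks. Choose $v\in T$, and list the blocks in order of
their distance from $v$ in this tree. Each block then meets the union
of $\{v\}$ and the earlier blocks in exactly one node. Applying Lemma
\ref{cut} once for each block, we get
\[ C(T,Z)=\pm\prod_Y\kappa_Y,\qquad \kappa_Y=\kappa_{T_Y}(g_Y). \]
The function $\kappa_Y$ involves only the $h_k$ with $k\in Y\cup T_Y$.
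So $\partial_ZC(T,Z)=\pm\prod_Y\partial_Y\kappa_Y$. Since $\mathcal O$
is a domain, it remains to prove that $\partial_Y\kappa_Y\ne0$ for each
$Y$.

Set $h_j=1$ for $j\in T_Y$, and regard $\kappa_Y$ and the $g_Y(B)$ as
functions of $h=(h_k)_{k\in Y}$. For $B\subset T_Y$ let
\[ \Sigma(B)=\Big\{\alpha\in\Sigma_Y^+\ \Big|\
\sum_{j\in B}c_{j\alpha}>0\Big\},\qquad
\ell(B)=\frac12\sum_{\alpha\in\Sigma(B)}m_\alpha. \]
For $\eta>0$ we have
\[ \eta^{\ell(B)}g_Y(B)(\eta h)=\prod_{\alpha\in\Sigma(B)}
\left(\eta+\frac{\sum_{j\in B}c_{j\alpha}}{\ip{\alpha}{H}}
\right)^{m_\alpha/2}. \]
As $\eta\to0$ the right side converges locally uniformly, together with
all its derivatives in $h$.

The set $\Sigma(B)$ is the union of the $\Sigma(\{j\})$, $j\in B$. Each
of these contains the highest root $\theta$ of $\Sigma_Y$, because the
support of $\theta$ is all of $Y$. Hence
\[ \ell(B)<\sum_{j\in B}\ell(\{j\})\qquad\text{if }|B|\geq2. \]
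Put $\ell=\sum_{j\in T_Y}\ell(\{j\})$, and expand
$\eta^\ell\kappa_Y(\eta h)$ by \eqref{cumulant}. Only the partition into
singletons survives as $\eta\to0$. Thus $\eta^\ell\kappa_Y(\eta h)$
converges, with all derivatives, to a non-zero constant multiple of
\[ \Psi(h)=\prod_{\alpha\in\Sigma_Y^+}\ip{\alpha}{H}^{-p_\alpha},
\qquad p_\alpha=\frac{m_\alpha}2\,\#\{j\in T_Y\mid c_{j\alpha}>0\}. \]
Each $\ip{\alpha}{H}$ is a linear form in $h$ with non-negative
coefficients. By the Leibniz rule, $(-1)^{|Y|}\partial_Y\Psi$ is a sum
of non-negative terms. The term in which every derivative falls on the
factor indexed by $\theta$ is positive, since $p_\theta>0$ and $\theta$
has support $Y$. So $\partial_Y\Psi\neq0$, and therefore
$\partial_Y\kappa_Y\neq0$. This proves \eqref{nonzero}.
\end{proof}

\begin{remark}
The simplicity of $G$ cannot be dropped. If $G=G_1\times G_2$, then
$\mu_{(a,b)}=\mu_{(a,0)}*\mu_{(0,b)}$. We have not treated the analogous
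question for double cosets in $p$-adic groups, where there is no
counterpart of the limit $t\to\infty$.
\end{remark}

\section{Supports, and an application to tensor products}
\label{supports}

For $J\subset I$ consider the symmetric bilinear form
\[ Q_J(a,b)=\ip{a}{b-w_Jb} \]
on $\fa$. It depends only on the numbers $a(j)$, $b(j)$ with $j\in J$,
and
\begin{equation}\label{norms}
2Q_J(a,b)=|a+b|^2-|a+w_Jb|^2.
\end{equation}

\begin{lemma}\label{quadratic}
The sum $a+b$ and the numbers $Q_J(a,b)$, $J\subset I$, determine the
unordered pair $\{a,b\}$.
\end{lemma}

\begin{proof}
Put $\delta=a-b$. Since $Q_J(\delta,\delta)=Q_J(a+b,a+b)-4Q_J(a,b)$, we
know all the $Q_J(\delta,\delta)$, and we must recover $\pm\delta$.
Taking $J=\{j\}$ gives $\delta(j)^2$.

Let $j\neq k$ be nodes with $\delta(j)\delta(k)\ne0$, such that $\delta$
vanishes at the interior nodes of the path $J$ joining them. Let
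$\omega_j,\omega_k$ be the corresponding fundamental weights of
$\Sigma_J$, in the span of $\Sigma_J$. Then
\[ Q_J(\delta,\delta)=\delta(j)^2Q_J(\omega_j,\omega_j)
+\delta(k)^2Q_J(\omega_k,\omega_k)
+2\delta(j)\delta(k)Q_J(\omega_j,\omega_k). \]
Both $\omega_j$ and $\omega_k-w_J\omega_k$ are non-zero dominant vectors
for the irreducible system $\Sigma_J$. Their inner product
$Q_J(\omega_j,\omega_k)$ is therefore positive, and we recover
$\delta(j)\delta(k)$. As $I$ is connected, any two nodes where $\delta$
is non-zero are linked by a chain of such pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{support}]
Let $J\subset I$, choose $y\in\fa_+$ with $S(y)=I\setminus J$, and let
$K_y$ be its stabiliser in $K$. By Kostant's convexity theorem
\cite{K}, the orthogonal projection of $K\cdot a$ to $\fa$ is the convex
hull of $Wa$. So the maximum of $\ip{y}{\cdot}$ on $K\cdot a$ is
$\ip{y}{a}$, and its maximum on $\Delta(a,b)$ is $\ip{y}{a+b}$. Letting
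$y$ vary, we recover $a+b$. By \eqref{norms} and Lemma \ref{quadratic},
it suffices to prove that
\begin{equation}\label{facemin}
\min\{|c|\ :\ c\in\Delta(a,b),\ \ip{y}{c}=\ip{y}{a+b}\}=|a+w_Jb|.
\end{equation}

Let $c=X+Y$ belong to this set, with $X\in K\cdot a$ and
$Y\in K\cdot b$. Then $X$ and $Y$ maximise $\ip{y}{\cdot}$ on their
orbits. In particular $[y,X]=0$, so $X$ is conjugate under $K_y$ to an
element $x\in Wa$. As $\ip{y}{a-x}=0$, we have $x\in W_Ja$. Hence
$X=k\cdot a$ for some $k\in K_y$. The projection of $Y'=k^{-1}\cdot Y$
to $\fa$ lies on the face of the convex hull of $Wb$ where
$\ip{y}{\cdot}$ is maximal. This face is the convex hull of $W_Jb$.
Therefore
\[ \ip{X}{Y}=\ip{a}{Y'}\geq\min_{w\in W_J}\ip{a}{wb}=\ip{a}{w_Jb}, \]
and $|c|\geq|a+w_Jb|$.

Conversely, let $c$ be the $W_J$-conjugate of $a+w_Jb$ with $c(j)\ge0$
for all $j\in J$. It has the form $a+b-\sum_{j\in J}t_j\alpha_j$ with
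$t_j\geq0$, so also $c(k)\geq0$ for $k\notin J$. Thus $c$ belongs to the
set in \eqref{facemin}, and the minimum is attained.

For the last assertion we use Thompson's conjecture, proved for all real
semisimple groups in \cite{KLM}: an element $c\in\fa_+$ satisfies
$e^c\in Ke^aKe^bK$ if and only if $c\in\Delta(a,b)$.
\end{proof}

Now let $V_\lambda$ denote the finite dimensional irreducible module of
highest weight $\lambda$ over a complex simple Lie algebra. Rajan
\cite{R} recovers $\{\lambda,\mu\}$ from the character of
$V_\lambda\otimes V_\mu$, and shows by an example that the largest and
the smallest constituent together do not suffice. Lemma \ref{quadratic}
shows that the multiplicities are not needed.

\begin{theorem}\label{tensor}
The set of highest weights of the irreducible constituents of
$V_\lambda\otimes V_\mu$ determines the unordered pair
$\{\lambda,\mu\}$.
\end{theorem}

\begin{proof}
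We use the preceding notation for the root system of the Lie algebra.
The largest element of the set is $\lambda+\mu$. Take $J$ and $y$ as
above. The eigenspace of $y$ in $V_\lambda$ for the largest eigenvalue
is the irreducible module $V^J_\lambda$ of the Levi subalgebra attached
to $J$. Hence the constituents $V_\xi$ with
$\ip{y}{\xi}=\ip{y}{\lambda+\mu}$ correspond to the constituents
$V^J_\xi$ of $V^J_\lambda\otimes V^J_\mu$.

By the theorem of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV},
$\lambda+w_J\mu$ is a weight of each of the latter, and an extreme
weight of one of them. So the least value of $|\xi|$ among these
constituents is $|\lambda+w_J\mu|$. We conclude by \eqref{norms} and
Lemma \ref{quadratic}.
\end{proof}

\begin{remark}
Theorems \ref{support} and \ref{tensor} do not extend to three factors.
In $\R^3$, the sum of spheres of radii $2,2,2$ and the sum of spheres of
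radii $1,2,3$ are both equal to the ball of radius $6$. Likewise, the
$\mathfrak{sl}_2$-modules $V_2\otimes V_2\otimes V_2$ and
$V_1\otimes V_2\otimes V_3$ both have the constituents
$V_0,V_2,V_4,V_6$. Thus the measures in Theorem \ref{main} cannot in
general be replaced by their supports.
\end{remark}

\end{document}
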